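\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Dir}{{\mathrm{D}}}
\newcommand{\Neu}{{\mathrm{N}}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Strichartz's conjecture and the averaged Weyl remainder of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the leading term of the averaged remainder in Weyl's law for the disk, with Dirichlet or Neumann boundary conditions, and the mean square asymptotics of the remaining error. This error is larger than R.~S.~Strichartz predicted in 2013, which disproves his conjecture for flat surfaces. We also disprove its counterpart in positive curvature.
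\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Consider the Laplacian on a compact surface of constant curvature with piecewise smooth boundary, subject to Dirichlet or Neumann boundary conditions. Let $t_1\le t_2\le\dots$ be its eigenvalues, and let
\[
\mathcal{N}(t):=\#\{n\in\N: t_n\le t\}
\]
be their counting function. The first three terms of the heat trace expansion suggest an approximation $\widetilde{\mathcal{N}}(t)=c_0t+c_1t^{1/2}+c_2$ to $\mathcal{N}(t)$, with coefficients determined by the geometry. The constant term is hidden by the oscillations of $\mathcal{N}$, and one is led to study the \emph{average error}
\[
A(t):=\frac1t\int_0^t\left(\mathcal{N}(s)-\widetilde{\mathcal{N}}(s)\right)\dr s .
\]
Since $\int_0^t\mathcal{N}(s)\,\dr s=\sum_n(t-t_n)_+$, the product $tA(t)$ is the remainder in the three-term asymptotics of the first Riesz mean.

Recall that a function on $\R$ is \emph{uniformly almost periodic} if it is a uniform limit of trigonometric polynomials with real frequencies. Strichartz \cite{Str} conjectured that for every flat surface there is such a function $g$, with mean value zero, for which
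\begin{equation}\label{eq:conja}
A(t)=t^{-1/4}g\left(\sqrt t\right)+O\left(t^{-1/2}\right)\qquad\text{as }t\to+\infty,
\end{equation}
and that in constant positive curvature one has instead
\begin{equation}\label{eq:conjb}
A(t)=g\left(\sqrt t\right)+O\left(t^{-1/2}\right).
\end{equation}
The conjecture has been verified for flat tori \cite{JS}, and for a number of other surfaces whose eigenvalues are given by elementary formulae \cite{Str}. It is further supported by the numerical experiments of Murray and Strichartz \cite{MS}.

We consider the simplest flat surface with a curved boundary, the unit disk. Its Dirichlet eigenvalues are the squares of the positive zeros of the Bessel functions $J_m$, $m\in\Z$. Its Neumann eigenvalues are zero and the squares of the positive zeros of $J'_m$, $m\in\Z$. We distinguish the two problems by superscripts, so that
\[
\widetilde{\mathcal{N}}^\Dir(t)=\frac t4-\frac{\sqrt t}{2}+\frac13,\qquad
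\widetilde{\mathcal{N}}^\Neu(t)=\frac t4+\frac{\sqrt t}{2}+\frac13 .
\]
Kuznetsov and Fedosov \cite{KF} and Colin de Verdi\`ere \cite{CdV} proved that $\mathcal{N}^\Dir(t)-\widetilde{\mathcal{N}}^\Dir(t)=O(t^{1/3})$ by comparing the eigenvalue count with a count of shifted lattice points. We refer to \cite{GMWW} for a better exponent, to \cite{EPT} for lower bounds, and to \cite{FLPS} for a one-sided version of this comparison valid at all energies. The leading oscillations of the spectral density are described by a sum over periodic billiard orbits, which is well known in physics \cite{BT,RBMBM}. None of these results is precise enough to decide \eqref{eq:conja}.

We begin with the Dirichlet problem. For integers $0<q<p$, let
\[
\ell_{p,q}:=2p\sin\frac{\pi q}{p}.
\]
This is the length of the closed billiard orbit with $p$ reflections which advances along the boundary by the angle $2\pi q/p$ at each step. Set
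\begin{equation}\label{eq:g}
g_\sigma(\lambda):=-\sqrt{\frac2\pi}\,\sum_{p=2}^\infty\sum_{q=1}^{p-1}
\frac{\cos\left(\ell_{p,q}\lambda+2\pi\sigma p+\frac\pi4\right)}{p^2\sqrt{\ell_{p,q}}},
\qquad \sigma\in\left\{\frac14,\frac34\right\}.
\end{equation}
Since $\ell_{p,q}\ge4\min\{q,p-q\}$, the series converges absolutely and uniformly. Thus $g_\sigma$ is uniformly almost periodic and has mean value zero. It does not vanish identically, because the frequency $4$ occurs only once.

Our first result confirms the leading term in \eqref{eq:conja}.

\begin{theorem}\label{thm:lead}
As $t\to+\infty$,
\[
A^\Dir(t)=t^{-1/4}g_{1/4}\left(\sqrt t\right)+O\left(t^{-3/8}\right).
\]
\end{theorem}

We prove Theorem \ref{thm:lead} in \S\ref{sec:lead}. The second result gives the exact size of the error in mean square. For $\gamma\in\R$, put
\[
C_\gamma:=\frac{4}{\pi^4(3\pi)^{1/4}}\left(\frac{|\gamma|}{36}\right)^{3/4}
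\Gamma\left(\frac14\right)\zeta\left(\frac{13}4\right)\cos\frac{3\pi}8 ,
\]
where $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thm:ms}
Let $E^\Dir(\lambda):=A^\Dir(\lambda^2)-\lambda^{-1/2}g_{1/4}(\lambda)$. Then
\begin{equation}\label{eq:ms}
\lim_{L\to+\infty}\frac1L\int_L^{2L}\left|\lambda^{7/8}E^\Dir(\lambda)\right|^2\dr\lambda=C_5>0 .
\end{equation}
In particular, there is no uniformly almost periodic function $g$ such that
\[
A^\Dir(t)=t^{-1/4}g\left(\sqrt t\right)+o\left(t^{-7/16}\right),
\]
and conjecture \eqref{eq:conja} is false for the disk.
\end{theorem}

Theorem \ref{thm:ms} is proved in \S\ref{sec:ms}.

\begin{remark}
The failure of \eqref{eq:conja} is caused by whispering gallery modes. The sum associated with the shifted lattice has no term of this size, see Proposition \ref{prop:model}. The true eigenvalues, however, correspond to rows placed at heights determined by the zeros of the Airy function, and these are not exactly equidistant. At frequency $\lambda$, the number of rows for which the difference matters is of order $\lambda^{1/4}$. Their contributions are nearly orthogonal, and so the conjectured error is exceeded by a factor of order $\lambda^{1/8}=t^{1/16}$. As $C_5\approx0.0086$, this would be very hard to observe numerically. For the effect of whispering gallery modes on the wave trace of the disk, see \cite{CGJ}.
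\end{remark}

The Neumann problem behaves in the same way.

\begin{theorem}\label{thm:neu}
Let $E^\Neu(\lambda):=A^\Neu(\lambda^2)-\lambda^{-1/2}g_{3/4}(\lambda)$. Then $E^\Neu(\lambda)=O(\lambda^{-3/4})$ as $\lambda\to+\infty$, and
\[
\lim_{L\to+\infty}\frac1L\int_L^{2L}\left|\lambda^{7/8}E^\Neu(\lambda)\right|^2\dr\lambda=C_7>0 .
\]
\end{theorem}

The changes needed for Theorem \ref{thm:neu} are given in \S\ref{sec:neu}. Finally, in \S\ref{sec:lune} we show that the other half of the conjecture fails as well, for a simpler, arithmetic reason.

\begin{theorem}\label{thm:lune}
Let $\alpha>1$ be an irrational number such that $\inf_{n\in\N}n^2|\sin\pi\alpha n|=0$, for example a Liouville number. Then \eqref{eq:conjb} fails, for every uniformly almost periodic $g$, for the Dirichlet Laplacian on the lune of angle $\pi/\alpha$ in the unit sphere.
\end{theorem}

\begin{remark}
By Theorems \ref{thm:lead} and \ref{thm:ms}, the supremum of those $a$ for which the error in Theorem \ref{thm:lead} is $O(t^{-a})$ lies in $\left[\frac38,\frac7{16}\right]$. We expect it to be $\frac7{16}$, but have established this exponent only in mean square.
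\end{remark}

\section{Proof of Theorem \ref{thm:lead}}\label{sec:lead}

Throughout, $e(z):=\er^{2\pi\ir z}$, and $X\asymp X'$ means that $X/X'$ lies between two positive constants. Implied constants never depend on the index $b$ introduced below. We denote by $B_1,B_2,B_3$ the periodic Bernoulli functions. Thus $B_1(z)=z-\lfloor z\rfloor-\frac12$, the functions $B_2$ and $B_3$ are Lipschitz, $B_2'=2B_1$, $B_3'=3B_2$, and
\begin{equation}\label{eq:B2}
B_2(z)=\sum_{q\in\Z\setminus\{0\}}\frac{e(qz)}{2\pi^2q^2}.
\end{equation}
We work with the Riesz mean
\[
R(\lambda):=\sum_n\left(\lambda^2-t_n\right)_+,\qquad\lambda\ge0,
\]
extended by zero to negative $\lambda$.

The curve which appears in the lattice point problem of \cite{KF,CdV,FLPS} can be described as follows. The function
\[
Y(\varphi):=\frac{\sin\varphi-\varphi\cos\varphi}{\pi}
\]
increases from $0$ to $1$ on $[0,\pi]$. We define $f$ on $(0,1)$ by $f(Y(\varphi)):=\cos\varphi$. Then, at $y=Y(\varphi)$,
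\begin{equation}\label{eq:f}
f'(y)=-\frac\pi\varphi,\qquad f''(y)=\frac{\pi^2}{\varphi^3\sin\varphi},\qquad f(y)-yf'(y)=\frac{\sin\varphi}{\varphi}.
\end{equation}
The angle $\varphi$ is a smooth function of $y^{1/3}\in[0,1)$, and $\varphi=(3\pi y)^{1/3}\left(1+O(y^{2/3})\right)$. Hence
\begin{equation}\label{eq:fder}
f''(y)\asymp y^{-4/3},\qquad f^{(n)}(y)=O_n\left(y^{2/3-n}\right)\qquad\text{for }0<y\le\tfrac23,\ n\in\N.
\end{equation}
We also note that $\frac35<Y\left(\frac{2\pi}3\right)<\frac23$.

Let $a_b$, $b\in\N$, be the negative zeros of the Airy function, in decreasing order, and set
\[
y_b:=\frac{2}{3\pi}|a_b|^{3/2},\qquad\sigma:=\frac14,\qquad\gamma:=5,\qquad\beta_b:=b-\sigma .
\]
By \cite[\S9.9(iv)]{DLMF},
\begin{equation}\label{eq:airy}
y_b=\beta_b+\frac{\gamma}{72\pi^2\beta_b}+O\left(b^{-3}\right).
\end{equation}
We keep the letters $\sigma$ and $\gamma$, since the same arguments will be used in \S\ref{sec:neu} with $\sigma=\frac34$ and $\gamma=-7$.

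The first step is to arrange the Bessel zeros along curves in the $(\nu,x)$-plane. As in Baur's exact counting formulae \cite{Ba1,Ba2}, we follow these curves into the region of negative orders.

\begin{lemma}\label{lem:curves}
For every $b\in\N$ there exist $x_b\ge\max\left\{1,\frac b2\right\}$ and a smooth function
\[
\nu_b(x)=x\cos\varphi_b(x),\qquad x\ge x_b,
\]
with $0<\varphi_b(x)\le\frac{2\pi}3$ and $\varphi_b(x_b)=\frac{2\pi}3$, such that the following holds.
\begin{itemize}
\item[\rm(a)] If $m\in\Z$, $x>0$ and $m\ge-\frac x2$, then $J_m(x)=0$ if and only if $m=\nu_b(x)$ for some $b$ with $x_b\le x$. This $b$ is unique.
\item[\rm(b)] $\nu_b'\asymp1$, $\nu_b''=O(x^{-1})$ and $\nu_b'''=O(x^{-2})$.
\item[\rm(c)] $\dfrac1{\nu_b'}=\dfrac{\varphi_b}{\sin\varphi_b}+O\left(x^{-1}\right)$ and $xY(\varphi_b)=y_b+O\left(x^{-2/3}b^{-1/3}\right)$.
\end{itemize}
\end{lemma}

The proof rests on Watson's formulae; see \cite{Elb} for a survey of their applications.

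\begin{lemma}[{\cite[\S15.6]{Wat}, \cite[\S10.21(iv)]{DLMF}}]\label{lem:watson}
Let $\nu$ be real. A positive zero $x=x(\nu)$ of $J_\nu$ satisfies
\[
\frac{\dr x}{\dr\nu}=2x\int_0^\infty K_0(2x\sinh\tau)\,\er^{-2\nu\tau}\,\dr\tau,
\]
and a zero $x=x(\nu)>|\nu|$ of $J'_\nu$ satisfies
\[
\frac{\dr x}{\dr\nu}=\frac{2x}{x^2-\nu^2}\int_0^\infty\left(x^2\cosh2\tau-\nu^2\right)K_0(2x\sinh\tau)\,\er^{-2\nu\tau}\,\dr\tau .
\]
\end{lemma}

For $n\in\{0,2\}$, $s>-1$ and $\varepsilon\in\R$, we put
\[
\Psi_n(s,\varepsilon):=\int_0^\infty\frac{u^nK_0(u)\,\er^{-su\,h(\varepsilon u)}}{\sqrt{1+\varepsilon^2u^2/4}}\,\dr u,
\qquad h(v):=\frac2v\operatorname{arsinh}\frac v2=\int_0^1\frac{\dr r}{\sqrt{1+v^2r^2/4}} .
\]
The function $h$ is even, takes values in $(0,1]$, and has bounded derivatives of all orders. Since $K_0$ is positive, integrable near zero, and $O(\er^{-u})$ at infinity, $\Psi_n$ is positive, smooth, and even in $\varepsilon$. The formula for the Laplace transform of $K_0$ now gives
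\begin{equation}\label{eq:Psi}
\Psi_0(\cos\varphi,\varepsilon)=\frac{\varphi}{\sin\varphi}+O\left(\varepsilon^2\right)\qquad\text{for }0<\varphi\le\tfrac{2\pi}3,\ |\varepsilon|\le1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:curves}]
Let $\theta_\nu(x)$ be the smooth branch of $\arg H^{(1)}_\nu(x)$ on $\R\times(0,+\infty)$ which agrees with the usual Bessel phase for $\nu\ge0$, see \cite[\S10.18]{DLMF}. For $\nu\ge0$ it increases from $-\frac\pi2$ to $+\infty$, with positive derivative in $x$. Also, $\theta_{-\nu}=\theta_\nu+\pi\nu$. Therefore, for $\nu>-b$, the equation $\theta_\nu(x)=\left(b-\frac12\right)\pi$ has a unique solution $x=j_{\nu,b}$. This solution is smooth in $\nu$, and tends to zero as $\nu\to-b$. For $\nu\ge0$ it is the $b$th positive zero of $J_\nu$. For every real $\nu$, each positive zero of $J_\nu$ equals $j_{\nu,b}$ for exactly one $b$.

The substitution $u=2x\sinh\tau$ in Lemma \ref{lem:watson} gives, at $x=j_{\nu,b}$,
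\begin{equation}\label{eq:ode}
\frac{\dr x}{\dr\nu}=\Psi_0\left(\frac\nu x,\frac1x\right)\qquad\text{whenever }\nu>-x .
\end{equation}
By the same lemma, $j_{\nu,b}$ is increasing in $\nu$. Let $\nu_b$ be its inverse. The ratio $s=\nu_b(x)/x$ increases from $-\infty$ to $0$ while $\nu_b\le0$, and afterwards stays in $(0,1)$. We define $x_b$ as the point where $s=-\frac12$. This proves (a).

For $-\frac12\le s\le0$ we have $\Psi_0(s,\varepsilon)\le\Psi_0\left(-\frac12,0\right)<\frac52$. Integrating \eqref{eq:ode} over $-\frac{x_b}2\le\nu\le0$ gives $j_{0,b}\le\frac94x_b$. The classical bound $j_{0,b}>\pi\left(b-\frac14\right)$ then shows that $x_b>b$.

Thus $(s,1/x)$ stays in $\left[-\frac12,1\right]\times[0,1]$ for $x\ge x_b$, and \eqref{eq:ode} implies $\nu_b'\asymp1$. Differentiating the identity $\nu_b'=1/\Psi_0(s,1/x)$ twice, and using $s'=(\nu_b'-s)/x$, we obtain the rest of (b). The first part of (c) follows from \eqref{eq:Psi}, even with the error $O(x^{-2})$.

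For the second part, a direct calculation gives
\begin{equation}\label{eq:action}
\frac{\dr}{\dr x}\big(xY(\varphi_b)\big)=\frac{\sin\varphi_b-\varphi_b\nu_b'}{\pi}
=\frac{\nu_b'\sin\varphi_b}{\pi}\left(\frac1{\nu_b'}-\frac{\varphi_b}{\sin\varphi_b}\right),
\end{equation}
which is $O(x^{-2})$. For fixed $b$, we have $j_{\nu,b}-\nu\sim|a_b|(\nu/2)^{1/3}$ as $\nu\to+\infty$, see \cite[\S10.21(vii)]{DLMF}. It follows that $xY(\varphi_b)\to y_b$ as $x\to+\infty$. Integrating \eqref{eq:action} from $x$ to $+\infty$, we get $xY(\varphi_b)=y_b+O(x^{-1})$ uniformly in $b$. This is enough, as $x>b$.
\end{proof}

Fix a smooth function $\chi$ on $\R$ such that $\chi(s)+\chi(-s)=1$ and $\chi(s)=0$ for $s\le-\frac14$. Put $\chi_b(x):=\chi(\nu_b(x)/x)$ for $x\ge x_b$. This function vanishes near $x_b$, and we extend it by zero to $x<x_b$. By Lemma \ref{lem:curves}(b),
\begin{equation}\label{eq:chi}
\chi_b^{(n)}(x)=O\left(x^{-n}\right),\qquad n=0,1,2,3.
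\end{equation}
The oscillations of $R$ are described by the sum
\[
S(\lambda):=\sum_{b:\,x_b\le\lambda}\frac{\chi_b(\lambda)}{\nu_b'(\lambda)}\,B_2(\nu_b(\lambda)),
\]
which has at most $2\lambda$ terms.

\begin{prop}\label{prop:reduce}
There are constants $k_1,\dots,k_4$ such that, as $\lambda\to+\infty$,
\[
R(\lambda)=k_1\lambda^4+k_2\lambda^3+k_3\lambda^2\log\lambda+k_4\lambda^2-2\lambda S(\lambda)+O(\lambda).
\]
\end{prop}

To treat the non-oscillating terms, we use Ivrii's description of the singularity of the wave trace at time zero. We write $\widehat\rho(\tau):=\int\rho(s)\er^{-\ir\tau s}\,\dr s$.

\begin{lemma}[{\cite{Ivr}, see also \cite{Mel}}]\label{lem:ivrii}
For the Dirichlet or Neumann Laplacian on a smooth bounded planar domain, there exist $\tau_0>0$ and constants $r_0,r_1,r_2$ with the following property. If $\widehat\rho\in C_0^\infty(-\tau_0,\tau_0)$ is constant near zero, then
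\[
\sum_n\rho\left(\lambda-\sqrt{t_n}\right)=\widehat\rho(0)\left(r_0\lambda+r_1+r_2\lambda^{-1}\right)+O\left(\lambda^{-2}\right)\qquad\text{as }\lambda\to+\infty .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
The functions $J_m$ and $J_{-m}$ have the same zeros. By Lemma \ref{lem:curves}(a) and the choice of $\chi$,
\begin{equation}\label{eq:rows}
R(\lambda)=2\sum_{b:\,x_b\le\lambda}R_b(\lambda),\qquad
R_b(\lambda):=\int_{x_b}^\lambda H_b(x)\,\dr\lfloor\nu_b(x)\rfloor,
\end{equation}
where $H_b(x):=(\lambda^2-x^2)\chi_b(x)$. We write $\lfloor\nu_b\rfloor=\nu_b-\frac12-B_1(\nu_b)$ and set $\DD F:=(F/\nu_b')'$. Since $H_b$ vanishes near $x_b$ and at $\lambda$, three integrations by parts give
\[
R_b(\lambda)=\int_{x_b}^\lambda H_b\nu_b'\,\dr x
+\left.\left(\frac{H_b'B_2(\nu_b)}{2\nu_b'}-\frac{(\DD H_b')B_3(\nu_b)}{6\nu_b'}\right)\right|_{x=\lambda}
+\frac16\int_{x_b}^\lambda(\DD^2H_b')B_3(\nu_b)\,\dr x .
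\]
Here $H_b'=\lambda^2\chi_b'-(x^2\chi_b)'$ and $H_b'(\lambda)=-2\lambda\chi_b(\lambda)$. By \eqref{eq:chi} and Lemma \ref{lem:curves}(b),
\[
(\DD H_b')(\lambda)=O(1),\qquad\DD^2\chi_b'=O\left(x^{-3}\right),\qquad\DD^2(x^2\chi_b)'=O\left(x^{-1}\right).
\]
Therefore, with $\kappa_b:=\frac16\int_{x_b}^\infty(\DD^2\chi_b')B_3(\nu_b)\,\dr x=O(x_b^{-2})$,
\[
R_b(\lambda)=\int_{x_b}^\lambda H_b\nu_b'\,\dr x+\kappa_b\lambda^2
-\lambda\frac{\chi_b(\lambda)}{\nu_b'(\lambda)}B_2(\nu_b(\lambda))+O\left(1+\log\frac\lambda{x_b}\right).
\]
As $x_b\ge\frac b2$, the errors add up to $O(\lambda)$, and $\sum_{x_b>\lambda}|\kappa_b|=O(\lambda^{-1})$. We arrive at
\begin{equation}\label{eq:RP}
R(\lambda)=P(\lambda)-2\lambda S(\lambda)+O(\lambda),
\end{equation}
where
\[
P(\lambda):=2\lambda^2\sum_b\kappa_b+\int_0^\lambda\left(\lambda^2-x^2\right)V(x)\,\dr x,\qquad V:=2\sum_b\chi_b\nu_b' .
\]
We have $V(x)=O(x)$ and $V'(x)=O(1)$, so $P'''(\lambda)=4V(\lambda)+2\lambda V'(\lambda)=O(\lambda)$.

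We now identify $P$ by smoothing. Choose $\rho$ so that $\widehat\rho\in C_0^\infty(\R)$ equals one near zero and is supported in the interval
\[
|\tau|<\min\left\{\tau_0,\ 2\pi\inf_{b,x}\nu_b'(x)\right\}.
\]
We extend all terms of \eqref{eq:RP} by zero to negative $\lambda$, and convolve them with $\rho$. They grow at most polynomially, so the part of $\int\rho(s)F(\lambda-s)\,\dr s$ with $|s|>\frac\lambda2$ is negligible for each term $F$. Since the moments of $\rho$ of positive order vanish, Taylor's formula gives $\rho*P=P+O(\lambda)$.

Next, extend each $\nu_b$ to $x<x_b$ along its tangent line at $x_b$, and let $F_b(x):=x\chi_b(x)/\nu_b'(x)$. Then $F_b=O(x)$ and $F_b'=O(1)$. Thus, for $|s|\le\frac\lambda2$,
\[
F_b(\lambda-s)B_2(\nu_b(\lambda-s))=F_b(\lambda)B_2\big(\nu_b(\lambda)-s\nu_b'(\lambda)\big)+O\left(|s|+s^2\right).
\]
By \eqref{eq:B2} and the condition on the support of $\widehat\rho$, the first term on the right has zero integral against $\rho(s)$ over $\R$. Only the indices $b\le3\lambda$ are involved, so the convolution of $\lambda S(\lambda)$ with $\rho$ is $O(\lambda)$. Consequently,
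\begin{equation}\label{eq:Prho}
P=\rho*R+O(\lambda).
\end{equation}

Finally, let $M(\lambda):=\#\{n:\sqrt{t_n}\le\lambda\}$, so that $R'=2\lambda M$. We can write $s\rho(s)=\rho_1'(s)$, where $\widehat{\rho_1}\in C_0^\infty(-\tau_0,\tau_0)$ vanishes near zero. Then
\[
(\rho*R)'=2\lambda\,(\rho*M)-2\,\rho_1*\dr M .
\]
By Lemma \ref{lem:ivrii}, the last term is $O(\lambda^{-2})$. The same lemma, integrated once, gives
\[
\rho*M=\tfrac12r_0\lambda^2+r_1\lambda+r_2\log\lambda+\mathrm{const}+O\left(\lambda^{-1}\right).
\]
One more integration, together with \eqref{eq:RP} and \eqref{eq:Prho}, completes the proof.
\end{proof}

We next compare $S$ with the corresponding sum for the shifted lattice. Define
\[
w(Y(\varphi)):=\chi(\cos\varphi)\frac{\varphi}{\sin\varphi},\qquad0<\varphi<\pi,
\]
and $w(y):=0$ for $y\ge1$. Then $w(y)\to1$ as $y\to0$, and $w^{(n)}(y)=O_n(y^{-n})$. Moreover, $w(y)=0$ for $y\ge\frac12$, since $Y\left(\arccos\left(-\frac14\right)\right)<\frac12$. For large $\lambda$ and $\beta_b\le\frac\lambda2$, let
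\[
\psi_b(\lambda):=\lambda f\left(\frac{\beta_b}\lambda\right),\qquad
d_b(\lambda):=\psi_b(\lambda)-\lambda f\left(\frac{y_b}\lambda\right)=-\int_{\beta_b}^{y_b}f'\left(\frac u\lambda\right)\dr u .
\]
By \eqref{eq:fder} and \eqref{eq:airy},
\begin{equation}\label{eq:db}
|d_b(\lambda)|+\lambda|d_b'(\lambda)|=O\left(\lambda^{1/3}b^{-4/3}\right).
\end{equation}
We set
\begin{align*}
S_0(\lambda)&:=\sum_{\beta_b\le\lambda/2}w\left(\frac{\beta_b}\lambda\right)B_2(\psi_b(\lambda)),\\
S_1(\lambda)&:=\sum_{\beta_b\le\lambda/2}w\left(\frac{\beta_b}\lambda\right)\Big(B_2\big(\psi_b(\lambda)-d_b(\lambda)\big)-B_2(\psi_b(\lambda))\Big).
\end{align*}

\begin{lemma}\label{lem:split}
As $\lambda\to+\infty$, we have $S=S_0+S_1+O(1)$ and $S_1=O(\lambda^{1/4})$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Lemma \ref{lem:curves}(c) at $x=x_b$ gives $\frac35x_b\le\beta_b+O(1)$. Hence, for large $\lambda$, every $b$ with $\beta_b\le\frac\lambda2$ satisfies $x_b\le\lambda$.

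Now let $x_b\le\lambda$. By Lemma \ref{lem:curves}(c) and \eqref{eq:airy}, the numbers $\lambda Y(\varphi_b(\lambda))$, $y_b$ and $\beta_b$ are all comparable to $b$, and are less than $\frac23\lambda$. Between them, $f'(u/\lambda)=O(\lambda^{1/3}b^{-1/3})$. Therefore
\[
\nu_b(\lambda)=\psi_b(\lambda)-d_b(\lambda)+O\left(\lambda^{-1/3}b^{-2/3}\right),\qquad
\cos\varphi_b(\lambda)=f\left(\frac{\beta_b}\lambda\right)+O\left(\lambda^{-1/3}b^{-2/3}\right),
\]
where $\psi_b$ and $d_b$ are defined by the same formulae as above. The function $\chi(s)\arccos s/\sqrt{1-s^2}$ is Lipschitz on $(-1,1)$. So the second relation and Lemma \ref{lem:curves}(c) yield
\[
\frac{\chi_b(\lambda)}{\nu_b'(\lambda)}=w\left(\frac{\beta_b}\lambda\right)+O\left(\lambda^{-1/3}b^{-2/3}\right).
\]
Since $B_2$ is bounded and Lipschitz, and $\sum_{b\le2\lambda}\lambda^{-1/3}b^{-2/3}=O(1)$, the first claim follows. The second follows from \eqref{eq:db}, because $\sum_b\min\{1,\lambda^{1/3}b^{-4/3}\}=O(\lambda^{1/4})$.
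\end{proof}

The lattice sum can be evaluated with a very small error.

\begin{prop}\label{prop:model}
As $\lambda\to+\infty$, we have $-2S_0(\lambda)=\lambda^{1/2}g_\sigma(\lambda)+O\left(\lambda^{-1/6}\right)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:model}]
By \eqref{eq:B2},
\begin{equation}\label{eq:S0T}
S_0=\sum_{q=1}^\infty\frac{\operatorname{Re}T_q}{\pi^2q^2},\qquad T_q:=\sum_bw\left(\frac{\beta_b}\lambda\right)e(q\psi_b(\lambda)).
\end{equation}
For an integer $p>q$, write $\varphi=\pi q/p$ and
\[
T_{p,q}:=\frac{\lambda^{1/2}\chi(\cos\varphi)\,\varphi^{5/2}}{\pi\sqrt{q\sin\varphi}}\;
e\left(\frac{\lambda p\sin\varphi}{\pi}+\sigma p+\frac18\right).
\]
We claim that, uniformly in $q$,
\begin{equation}\label{eq:Tq}
T_q=\sum_{p>q}T_{p,q}+O\left(\lambda^{-1/6}\right).
\end{equation}

Let $\eta$ be a smooth non-decreasing function with $\eta(u)=0$ for $u\le\frac1{16}$ and $\eta(u)=1$ for $u\ge\frac18$. Then $\omega(u):=\eta(u)-\eta(u/2)$ is supported in $\left[\frac1{16},\frac14\right]$, and $\eta(u)=\sum_U\omega(u/U)$, where $U=1,2,4,\dots$. As $\eta(\beta_b)=1$ for all $b\in\N$, Poisson summation gives
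\[
T_q=\sum_{U<8\lambda}\sum_{p\in\Z}I_{U,p},\qquad
I_{U,p}:=e(\sigma p)\,U\int\omega(v)\,w\left(\frac{Uv}\lambda\right)e\left(q\lambda f\left(\frac{Uv}\lambda\right)+pUv\right)\dr v .
\]
Put $\Lambda:=q\lambda^{1/3}U^{2/3}$, and note that $\Lambda/U\ge\frac12$. Consider the interval of those $v\in\left[\frac1{32},\frac12\right]$ for which $Uv/\lambda\le\frac23$. The amplitude in $I_{U,p}$ has uniformly bounded derivatives, and its support stays at a distance at least $\frac1{48}$ from the endpoints of this interval. By \eqref{eq:fder}, the function $\Lambda^{-1}q\lambda f(Uv/\lambda)$ has uniformly bounded derivatives of each positive order there, and its second derivative is comparable to one.

Let $K$ be a sufficiently large constant. If $|p|>K\Lambda/U$, two integrations by parts give $I_{U,p}=O(U^{-1}p^{-2})$. These terms add up to $O(\Lambda^{-1})$. To the remaining $O(\Lambda/U)$ terms we apply the method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Hor}. By \eqref{eq:f}, a critical point exists only for $p>q$, and is given by $Uv/\lambda=Y(\pi q/p)$. Using \eqref{eq:f} again, we find
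\[
I_{U,p}=\omega\left(\frac{\lambda Y(\pi q/p)}{U}\right)T_{p,q}+O\left(U\Lambda^{-3/2}\right),
\]
where the main term is absent if $p\le q$. It also vanishes if $p>K\Lambda/U$. The total error for a given $U$ is thus $O(\Lambda^{-1/2})$, and summing over $U$ we get
\[
T_q=\sum_{p>q}\eta\left(\lambda Y\left(\frac{\pi q}p\right)\right)T_{p,q}+O\left(\lambda^{-1/6}\right).
\]

To obtain \eqref{eq:Tq}, we have to remove the factor $\eta$. It differs from one only if $\lambda Y(\varphi)<\frac18$. In this range $\varphi=O(\lambda^{-1/3})$, so $|T_{p,q}|$ is $O(\lambda^{-1/6})$ and is monotone in $p$. The factor $1-\eta$ is monotone in $p$ as well. Furthermore,
\[
\frac{\partial}{\partial p}\left(\frac{\lambda p}{\pi}\sin\frac{\pi q}p+\sigma p\right)=\lambda Y\left(\frac{\pi q}p\right)+\sigma
\]
is monotone and lies in $\left[\frac14,\frac78\right]$. By the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}, an exponential sum over an interval is $O(1)$ if the derivative of its phase is monotone and stays a fixed distance away from the integers. Summation by parts now shows that removing $\eta$ changes the sum by $O(\lambda^{-1/6})$. This proves \eqref{eq:Tq}.

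Substituting \eqref{eq:Tq} into \eqref{eq:S0T} gives
\[
S_0(\lambda)=\sqrt{\frac{2\lambda}\pi}\sum_{p>q\ge1}\chi\left(\cos\frac{\pi q}p\right)
\frac{\cos\left(\ell_{p,q}\lambda+2\pi\sigma p+\frac\pi4\right)}{p^2\sqrt{\ell_{p,q}}}+O\left(\lambda^{-1/6}\right).
\]
Since $\ell_{p,q}=\ell_{p,p-q}$ and $\chi(s)+\chi(-s)=1$, we may replace $\chi$ by $\frac12$ in this sum. Comparison with \eqref{eq:g} finishes the proof.
\end{proof}

It remains to determine the constants in Proposition \ref{prop:reduce}. By Lemma \ref{lem:split} and Proposition \ref{prop:model}, $\lambda S(\lambda)=O(\lambda^{3/2})$. Hence, as $\tau\to0^+$,
\[
\sum_n\er^{-\tau t_n}=\tau^2\int_0^\infty R\left(\sqrt t\right)\er^{-\tau t}\,\dr t
=\frac{2k_1}\tau+\frac{3\sqrt\pi\,k_2}{4\sqrt\tau}+\frac{k_3}2\left(\log\frac1\tau+\Gamma'(2)\right)+k_4+O\left(\tau^{1/4}\right).
\]
On the other hand, the heat trace expansion \cite{McKS,BG} for the unit disk reads
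\begin{equation}\label{eq:heat}
\sum_n\er^{-\tau t_n}=\frac1{4\tau}\mp\frac{\sqrt\pi}{4\sqrt\tau}+\frac13+O\left(\sqrt\tau\right),
\end{equation}
with the upper sign for the Dirichlet problem and the lower sign for the Neumann problem. So $k_1=\frac18$, $k_2=\mp\frac13$, $k_3=0$ and $k_4=\frac13$. In other words, the first four terms in Proposition \ref{prop:reduce} add up to $\int_0^{\lambda^2}\widetilde{\mathcal{N}}(s)\,\dr s$. Combining Propositions \ref{prop:reduce} and \ref{prop:model} with Lemma \ref{lem:split}, we conclude that
\begin{equation}\label{eq:main}
A\left(\lambda^2\right)=\lambda^{-1/2}g_\sigma(\lambda)-2\lambda^{-1}S_1(\lambda)+O\left(\lambda^{-1}\right).
\end{equation}
Theorem \ref{thm:lead} follows, since $S_1=O(\lambda^{1/4})$.

\section{Proof of Theorem \ref{thm:ms}}\label{sec:ms}

For functions on $[L,2L]$ we use the inner product and norm
\[
\langle F,G\rangle_L:=\frac1L\int_L^{2L}F(\lambda)\overline{G(\lambda)}\,\lambda^{-1/4}\,\dr\lambda,\qquad\|F\|_L^2:=\langle F,F\rangle_L .
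\]
A function which is uniformly $o(L^{1/8})$ has norm $o(1)$. In view of \eqref{eq:main}, relation \eqref{eq:ms} is therefore equivalent to
\begin{equation}\label{eq:goal}
\lim_{L\to+\infty}\|S_1\|_L^2=\frac{C_\gamma}4 .
\end{equation}

Let $\delta_b:=L^{1/3}b^{-4/3}$. By \eqref{eq:db}, the terms of $S_1$ with $b>L^{2/3}$ contribute $O\left(\sum_{b>L^{2/3}}\delta_b\right)=O(L^{1/9})$. Expanding the other terms by \eqref{eq:B2}, we get
\begin{equation}\label{eq:S1D}
S_1=\sum_{q\ne0}\frac{D_q}{2\pi^2q^2}+O\left(L^{1/9}\right),\qquad
D_q(\lambda):=\sum_{b\le L^{2/3}}a_{q,b}(\lambda)\,e(q\psi_b(\lambda)),
\end{equation}
where
\[
a_{q,b}(\lambda):=w\left(\frac{\beta_b}\lambda\right)\big(e(-qd_b(\lambda))-1\big).
\]
Again by \eqref{eq:db}, uniformly in $q$ and $b$,
\begin{equation}\label{eq:amp}
a_{q,b}=O\big(\min\{1,|q|\delta_b\}\big),\qquad a_{q,b}'=O\left(L^{-1}|q|\delta_b\right).
\end{equation}

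Formula \eqref{eq:goal} will be deduced from the following orthogonality relations.

\begin{prop}\label{prop:orth}
Let
\[
I:=\frac{2}{(3\pi)^{1/4}}\left(\frac{|\gamma|}{36}\right)^{3/4}\Gamma\left(\frac14\right)\cos\frac{3\pi}8 .
\]
Then $\|D_q\|_L^2=O\left(|q|^{3/4}\right)$ uniformly in $q\ne0$ and in large $L$. For fixed non-zero integers $q\ne q'$,
\[
\lim_{L\to+\infty}\|D_q\|_L^2=I\,|q|^{3/4},\qquad\lim_{L\to+\infty}\langle D_q,D_{q'}\rangle_L=0 .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:orth}]
We use the following consequence of a single integration by parts. Suppose that $\Phi$ is real, $|\Phi'|\ge\mu>0$, $\Phi''=O(\mu/L)$ and $|a|+L|a'|\le M$ on $[L,2L]$. Then
\begin{equation}\label{eq:ibp}
\frac1L\int_L^{2L}a(\lambda)\,e(\Phi(\lambda))\,\lambda^{-1/4}\,\dr\lambda=O\left(\frac{M}{L^{5/4}\mu}\right).
\end{equation}
The derivatives of our phases are, with $y=\beta_b/\lambda$,
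\begin{equation}\label{eq:psider}
\psi_b'(\lambda)=f(y)-yf'(y),\qquad\psi_b''(\lambda)=\lambda^{-1}y^2f''(y).
\end{equation}
We consider three kinds of terms.

\begin{description}
\item[Case 1: $q\ne q'$.] For $b\le L^{2/3}$, relations \eqref{eq:f}, \eqref{eq:fder} and \eqref{eq:psider} give $\psi_b'=1+O(L^{-2/9})$ and $\psi_b''=O(L^{-1})$. Hence, for fixed $q,q'$ and large $L$, we can apply \eqref{eq:ibp} to $\Phi=q\psi_b-q'\psi_c$ with $\mu=\frac12$. By \eqref{eq:amp}, we may take $M=O_{q,q'}(\delta_b\delta_c)$. Since $\sum_b\delta_b=O(L^{1/3})$, we obtain $\langle D_q,D_{q'}\rangle_L=O_{q,q'}(L^{-7/12})$.

\item[Case 2: $q=q'$, off-diagonal terms.] Let $b<c\le L^{2/3}$. By \eqref{eq:fder},
\[
-(f-yf')'=yf''\asymp y^{-1/3},\qquad(y^2f'')'=O\left(y^{-1/3}\right).
\]
Together with \eqref{eq:psider}, this shows that \eqref{eq:ibp} applies to $\Phi=q(\psi_b-\psi_c)$ with
\[
\mu\asymp|q|L^{-2/3}\left(\beta_c^{2/3}-\beta_b^{2/3}\right)\asymp|q|L^{-2/3}c^{-1/3}(c-b).
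\]
As $\min\{1,z\}\le\sqrt z$ and $\delta_c\le\delta_b$, the bounds \eqref{eq:amp} allow us to take $M=O\big(|q|^{3/2}\delta_b\delta_c^{1/2}\big)$ for the amplitude $a_{q,b}\overline{a_{q,c}}$. So the off-diagonal terms of $\|D_q\|_L^2$ add up to
\[
O\left(|q|^{1/2}L^{-1/12}\sum_{b<c}\frac1{b^{4/3}c^{1/3}(c-b)}\right)=O\left(|q|^{1/2}L^{-1/12}\right),
\]
uniformly in $q$. The series converges because $c^{1/3}(c-b)\ge(c-b)^{4/3}$.

\item[Case 3: $q=q'$, diagonal terms.] Their sum is the mean value over $[L,2L]$ of
\[
\Sigma_q(\lambda):=4\lambda^{-1/4}\sum_{b\le L^{2/3}}w\left(\frac{\beta_b}\lambda\right)^2\sin^2\big(\pi qd_b(\lambda)\big).
\]
By \eqref{eq:amp}, $\Sigma_q=O\left(L^{-1/4}\sum_b\min\{1,q^2\delta_b^2\}\right)=O(|q|^{3/4})$. With Case 2, this proves the uniform bound.

Now fix $q$ and $\varepsilon\in(0,1)$, and write $u=\beta_b\lambda^{-1/4}$. For large $L$, the terms with $u\notin[\varepsilon,\varepsilon^{-1}]$ contribute $O(\varepsilon+q^2\varepsilon^{5/3})$ to $\Sigma_q$. For the remaining terms, \eqref{eq:f} and \eqref{eq:airy} give, uniformly as $L\to+\infty$,
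\[
w\left(\frac{\beta_b}\lambda\right)=1+o(1),\qquad
d_b(\lambda)=\varkappa u^{-4/3}+o(1),\qquad\varkappa:=\frac{\gamma}{72\pi(3\pi)^{1/3}} .
\]
These terms form a Riemann sum with step $\lambda^{-1/4}$. Letting first $L\to+\infty$ and then $\varepsilon\to0$, we see that $\Sigma_q$ converges, uniformly on $[L,2L]$, to
\[
4\int_0^\infty\sin^2\left(\pi q\varkappa u^{-4/3}\right)\dr u
=\frac32\,|2\pi q\varkappa|^{3/4}\int_0^\infty\frac{1-\cos v}{v^{7/4}}\,\dr v=I\,|q|^{3/4}.
\]
Here we used that the last integral equals $\frac43\Gamma\left(\frac14\right)\cos\frac{3\pi}8$.\qedhere
\end{description}
\end{proof}

By Proposition \ref{prop:orth} and the Cauchy--Schwarz inequality, $(qq')^{-2}\langle D_q,D_{q'}\rangle_L=O\left(|qq'|^{-13/8}\right)$ uniformly in large $L$. We can therefore pass to the limit term by term in the squared norm of the series in \eqref{eq:S1D}. This gives
\[
\lim_{L\to+\infty}\|S_1\|_L^2=\sum_{q\ne0}\frac{I\,|q|^{3/4}}{4\pi^4q^4}=\frac{I}{2\pi^4}\,\zeta\left(\frac{13}4\right)=\frac{C_\gamma}4,
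\]
which proves \eqref{eq:goal} and \eqref{eq:ms}.

Suppose, finally, that $A(t)=t^{-1/4}g(\sqrt t)+o(t^{-7/16})$ for some uniformly almost periodic $g$. By \eqref{eq:main} and Lemma \ref{lem:split}, the uniformly almost periodic function $g-g_\sigma$ tends to zero at $+\infty$, so it vanishes identically. The limit in \eqref{eq:ms} would then be zero, which is a contradiction. This completes the proof of Theorem \ref{thm:ms}.

\section{Proof of Theorem \ref{thm:neu}}\label{sec:neu}

Let $a_b'$, $b\in\N$, be the negative zeros of the derivative of the Airy function, in decreasing order. We now take
\[
y_b:=\frac2{3\pi}|a_b'|^{3/2},\qquad\sigma:=\frac34,\qquad\gamma:=-7 .
\]
Then \eqref{eq:airy} still holds, see \cite[\S9.9(iv)]{DLMF}. We need the following analogue of Lemma \ref{lem:curves}.

\begin{lemma}\label{lem:curvesN}
With this choice of $y_b$, Lemma \ref{lem:curves} remains true with $J_m'$ in place of $J_m$, except that the equality $\varphi_b(x_b)=\frac{2\pi}3$ is replaced, for $b=1$, by $x_1=1$.
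\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:curvesN}]
For $\nu\ge0$, let $j'_{\nu,b}$ be the $b$th positive zero of $J_\nu'$, where for $\nu=0$ the origin is counted as the first zero. We recall from \cite[\S15.3]{Wat} that
\begin{equation}\label{eq:jp}
\nu(\nu+2)<\left(j'_{\nu,1}\right)^2<2\nu(\nu+1)\qquad\text{for }\nu>0 .
\end{equation}
Let $\vartheta_\nu(x)$ be the smooth branch of the argument of $\partial_xH^{(1)}_\nu(x)$ on $\R\times(0,+\infty)$ which tends to $\frac\pi2$ as $x\to0$ when $\nu\ge0$. Its derivative in $x$ has the sign of $x^2-\nu^2$, it tends to $+\infty$ with $x$, and $\vartheta_{-\nu}=\vartheta_\nu+\pi\nu$; see \cite[\S10.18]{DLMF}.

For $b\ge2$ and $\nu\ge1-b$, the equation $\vartheta_\nu(x)=\left(b-\frac12\right)\pi$ thus has a unique positive solution. It satisfies $x>|\nu|$ and smoothly extends $j'_{\nu,b}$. At a negative integer $\nu=-m$ it equals $j'_{m,b-m}$, so every positive zero of $J'_{-m}$ lies on exactly one of these curves. By Lemma \ref{lem:watson} the solution increases with $\nu$, and we let $\nu_b$ be its inverse. At $\nu=1-b$ we have $x=j'_{b-1,1}$, and \eqref{eq:jp} gives $\sqrt{b^2-1}<x<2|\nu|$. Hence there is a unique point $x_b$ at which $\nu_b(x)/x=-\frac12$, and $x_b>\sqrt{b^2-1}$. For $b=1$, we let $\nu_1$ be the inverse of $\nu\mapsto j'_{\nu,1}$, $\nu>0$, restricted to $x\ge1$. This proves (a).

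Put $Z:=x^2-\nu_b^2=x^2\sin^2\varphi_b$. If $\nu_b\ge\frac x2$, then $Z>2\nu_b\ge x$ by \eqref{eq:jp}. Otherwise $Z\ge\frac34x^2$. In either case $Z\ge\frac34x$. The second formula of Lemma \ref{lem:watson} and \eqref{eq:Psi} give, with $s=\nu_b/x$,
\begin{equation}\label{eq:odeN}
\frac1{\nu_b'}=\Psi_0\left(s,\frac1x\right)+\frac1{2Z}\Psi_2\left(s,\frac1x\right)=\frac{\varphi_b}{\sin\varphi_b}+O\left(Z^{-1}\right).
\end{equation}
This proves that $\nu_b'\asymp1$, as well as the first part of (c). It also implies
\[
Z'=2x\left(1-\nu_b'\cos\varphi_b\right)=O\left(x\varphi_b^2+\frac xZ\right)=O\left(\frac Zx\right).
\]
Thus $(1/Z)'=O(x^{-2})$, and differentiating the first equality in \eqref{eq:odeN} gives $\nu_b''=O(x^{-1})$. Then $Z''=O(1)$ and $(1/Z)''=O(x^{-2})$. A second differentiation gives $\nu_b'''=O(x^{-2})$, which proves (b).

By \eqref{eq:odeN}, the right-hand side of \eqref{eq:action} is $O\left(x^{-1}Z^{-1/2}\right)$. As before, $xY(\varphi_b)\to y_b$, because $j'_{\nu,b}-\nu\sim|a_b'|(\nu/2)^{1/3}$ as $\nu\to+\infty$. Using $Z\ge\frac34x$, we first obtain $xY(\varphi_b)=y_b+O(x^{-1/2})$. This shows that $xY(\varphi_b)\asymp b$ when $x$ exceeds an absolute constant. The same holds for smaller $x$ by compactness, since only finitely many $b$ are then involved. Consequently, $\varphi_b\asymp(b/x)^{1/3}$ and $Z\asymp x^{4/3}b^{2/3}$. So the right-hand side of \eqref{eq:action} is in fact $O\left(x^{-5/3}b^{-1/3}\right)$, and integrating it from $x$ to $+\infty$ proves the second part of (c).
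\end{proof}

Two small adjustments are needed in \S\ref{sec:lead}. First, we multiply $\chi_1$ by a smooth function which vanishes near $x=1$ and equals one for $x\ge\frac32$. Then $\chi_1$ vanishes near $x_1$, as required. The sum \eqref{eq:rows} is not affected, since the first integer value of $\nu_1$ is taken at $j'_{1,1}>\sqrt3$. Second, the zero eigenvalue adds $\lambda^2$ to \eqref{eq:rows}, and we include this term in $P$.

The equality $\varphi_b(x_b)=\frac{2\pi}3$ was otherwise used only to check that $x_b\le\lambda$ in Lemma \ref{lem:split}, which is obvious for $b=1$. All other arguments of \S\ref{sec:lead} and \S\ref{sec:ms} rely only on (a)--(c), on \eqref{eq:airy}, on Lemma \ref{lem:ivrii} and on \eqref{eq:heat}, and they are valid for both values of $\sigma$. Hence \eqref{eq:main}, the bound $S_1=O(\lambda^{1/4})$ and \eqref{eq:goal} hold for the Neumann problem. As $C_{-7}=C_7$, this proves Theorem \ref{thm:neu}.

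\section{Proof of Theorem \ref{thm:lune}}\label{sec:lune}

By separation of variables, see \cite{Gro}, the Dirichlet eigenvalues of the lune are
\[
\mu_{j,m}^2-\frac14,\qquad\text{where }\mu_{j,m}:=j+\alpha m+\frac12,\quad j\in\N\cup\{0\},\ m\in\N .
\]
Let $\mathcal{R}(\mu):=\sum_{j,m}(\mu^2-\mu_{j,m}^2)_+$. This equals $\int_0^t\mathcal{N}(s)\,\dr s$ at $t=\mu^2-\frac14$. For $\operatorname{Re}z>0$, we have
\[
\mathcal{L}(z):=\int_0^\infty\mathcal{R}(\mu)\er^{-z\mu}\,\dr\mu=\frac{2\Theta(z)}{z^3}-\frac{2\Theta'(z)}{z^2},
\]
where
\[
\Theta(z):=\sum_{j,m}\er^{-z\mu_{j,m}}=\frac{\er^{-(\alpha+1/2)z}}{(1-\er^{-z})(1-\er^{-\alpha z})}.
\]
Since $\alpha$ is irrational, the non-zero poles of $\Theta$ are simple. The residue at $2\pi\ir n$ has modulus $1/(2|\sin\pi\alpha n|)$. Therefore $\mathcal{L}(\delta+\ir T)=O_T(\delta^{-2})$ as $\delta\to0^+$ for every real $T\ne0$, and
\begin{equation}\label{eq:res}
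\lim_{\delta\to0^+}\delta^2\left|\mathcal{L}(\delta+2\pi\ir n)\right|=\frac1{4\pi^2n^2|\sin\pi\alpha n|},\qquad n\in\N .
\end{equation}

Suppose that \eqref{eq:conjb} holds. Then there is a polynomial $\Pi$ such that
\begin{equation}\label{eq:luneR}
\mathcal{R}(\mu)=\Pi(\mu)+\mu^2g\left(\sqrt{\mu^2-\tfrac14}\right)+O(\mu).
\end{equation}
As $g$ is uniformly continuous, this gives $\mathcal{R}(\mu)=\Pi(\mu)+\mu^2g(\mu)+o(\mu^2)$. The Laplace transform of $\Pi$ is regular away from zero. So, for $T\ne0$, the quantity $\frac12\delta^3\mathcal{L}(\delta+\ir T)$ tends to the Fourier--Bohr coefficient of $g$ at the frequency $T$. Indeed, the corresponding limit for $\mu^2g(\mu)$ is immediate when $g$ is a trigonometric polynomial, and it is preserved under uniform limits.

Since $\mathcal{L}(\delta+\ir T)=O_T(\delta^{-2})$, all these coefficients vanish, and $g$ is constant. After changing $\Pi$, relation \eqref{eq:luneR} becomes $|\mathcal{R}(\mu)-\Pi(\mu)|\le K(1+\mu)$ for all $\mu\ge0$, with some constant $K$. But then the limit \eqref{eq:res} is at most $K$ for every $n$, which contradicts the choice of $\alpha$. Theorem \ref{thm:lune} is proved.

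\end{document}
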